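# Exact atom-dimer and dimer-dimer scattering lengths of a spin-orbit coupled Fermi gas in the weak-binding limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keeping the full dimer propagator and controlling all loop orders, we solve the threshold scattering problems of three and four fermions with spin-orbit coupling (SOC) in the limit $a\equiv m\alpha a_s\to0^-$. Here $m$ is the fermion mass, $\alpha$ the SOC strength and $a_s$ the $s$-wave scattering length. The Born approximation has been argued to become accurate in this limit. We show that it fails for isotropic SOC: the fermion-dimer and dimer-dimer scattering lengths are $12|a_s|/7$ and $6|a_s|$, i.e., one half and one third of their Born values. We also find their logarithmic corrections. For Rashba SOC the Born values survive, but the corrections are powers of $a$ rather than exponentially small, and we obtain them to all orders. For both couplings and small enough $|a|$, we prove that no trimer or tetramer lies below the scattering thresholds.

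## I. Introduction

The fermion-dimer and dimer-dimer scattering lengths set the interactions on the BEC side of the BCS-BEC crossover. Without SOC, the Skorniakov–Ter-Martirosian (STM) equation and its four-body analogue give $a_{BF}\approx1.18a_s$ and $a_{BB}\approx0.6a_s$ [1–3], well below the Born values $8a_s/3$ and $2a_s$.

An isotropic or Rashba SOC binds a dimer for either sign of $a_s$ [4]. The two-body t-matrix is known [5,6], $a_{BB}$ has been found at the Born level [6,7], and trimers have been predicted in mixtures where one species has SOC [8]. The closest work to ours is that of Iskin [9], who derived both Born lengths, evaluated the first loop corrections, and wrote down the three-body integral equation. He concluded that the Born approximation is accurate for $1/a\ll-1$, because each loop brings a power of the small residue $Z$ of the dimer pole. The exact solution, the existence of trimers, and the role of the full dimer propagator were left open.

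Here we settle these questions for $a\to0^-$. For isotropic SOC we find

$$
\begin{aligned}
a_{BF}&=\tfrac{12}{7}|a_s|\Big[1-\tfrac{32}{15}|a|\ln\tfrac1{|a|}+O(a)\Big],\\
a_{BB}&=6|a_s|\Big[1-\tfrac{64}{15}|a|\ln\tfrac1{|a|}+O(a)\Big],
\end{aligned}\tag{1}
$$

whereas the Born values are $24|a_s|/7$ and $18|a_s|$. For Rashba SOC we find the asymptotic series

$$
\frac{a_{BF}}{a_{BF}^{\rm Born}}\sim1-\frac12\sum_{n\ge0}c_n|a|^{n+1},\qquad
\frac{a_{BB}}{a_{BB}^{\rm Born}}\sim1-\sum_{n\ge0}c_n|a|^{n+1},\tag{2}
$$

where $c_0=1$ and every $c_n$ is a two-body integral, Eq. (27). Counting powers of $Z$ fails because the pairs inside the loops carry momenta of order $m\alpha$. There the propagator is far from its pole form, and is close to $4\pi a_s/m$.

We control the higher orders by operator inequalities. At short distances we adapt the method of Moser and Seiringer [10], who built on Ref. [11] to prove the stability of $2+2$ fermions without SOC. See Ref. [12] for larger particle numbers, also without SOC.

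Sections II and III treat the one- and two-body problems. Sections IV and V give exact formulas for the two scattering lengths. Section VI excludes bound states and reduces both formulas to two-body integrals, which are evaluated in Secs. VII and VIII. We conclude in Sec. IX, and prove the required bounds in the Appendices.

## II. One-body problem

We set $\hbar=m=\alpha=1$, write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, and measure energies from the bottom of the band:

$$
h_{\mathbf k}=\tfrac12(k^2+1)+\mathbf b_{\mathbf k}\cdot\boldsymbol\sigma .\tag{3}
$$

Here $\mathbf b_{\mathbf k}=\mathbf k$ for isotropic SOC and $\mathbf b_{\mathbf k}=(k_x,k_y,0)$ for Rashba SOC. The minima form a set $\mathcal M$ of codimension $\nu$, which is the unit sphere ($\nu=1$) or the unit ring ($\nu=2$), respectively. The lower helicity band is $\rho_{\mathbf k}^2/2$, where $\rho_{\mathbf k}$ is the distance from $\mathbf k$ to $\mathcal M$. The upper band is at least $(k^2+1)/2$.

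Since $\sigma_yh_{\mathbf k}^{\rm T}\sigma_y=h_{-\mathbf k}$, the spin singlet $|S\rangle$ obeys

$$
(h_{\mathbf k}\otimes1)|S\rangle=(1\otimes h_{-\mathbf k})|S\rangle .\tag{4}
$$

Below, $x\lesssim y$ means $x\le Cy$ with a constant independent of $a$ and of all momenta, for small $|a|$.

## III. Two-body problem

The interaction is $-g\,\delta(\mathbf r)|S\rangle\langle S|$, with $1/g=-1/(4\pi a)+\int_{\mathbf k}k^{-2}$ and the cutoff sent to infinity. For any number of particles, let $\mathcal G=(E+\sum_ih_i)^{-1}$. The dimer propagator at momentum $\mathbf q$ and energy $-E$ is $D=-1/\Delta$, where

$$
\Delta(\mathbf q,E)=\frac1g-\int_{\mathbf k}\langle S|\mathcal G|S\rangle=-\frac1{4\pi}\Big[\frac1a+\Phi(\mathbf q,E)\Big].\tag{5}
$$

By Eq. (4), the $a$-independent function $\Phi$ is

$$
\Phi=4\pi\int_0^\infty d\tau\Big[\frac{e^{-\tau E}}2\int_{\mathbf k}{\rm Tr}\big(e^{-\tau h_{\mathbf k}}e^{-\tau h_{\mathbf k-\mathbf q}}\big)-\frac1{(4\pi\tau)^{3/2}}\Big].\tag{6}
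$$

The binding energy $\kappa^2$ solves $\Delta(0,\kappa^2)=0$, and $1/Z=\partial_E\Delta(0,\kappa^2)$. The known results are [9]

$$
\begin{aligned}
\nu=1:&\quad \frac1a=\kappa-\frac1\kappa,& Z&=\frac{8\pi\kappa^3}{1+\kappa^2},\\
\nu=2:&\quad \frac1a=\sqrt{1+\kappa^2}-\ln\frac{1+\sqrt{1+\kappa^2}}{\kappa},& Z&=\frac{8\pi\kappa^2}{\sqrt{1+\kappa^2}}.
\end{aligned}\tag{7}
$$

Thus $\kappa\to0$ and $Z\simeq8\pi\kappa^{4-\nu}$ as $a\to0^-$. The wave function of a dimer at rest is $(\varphi_{\mathbf k}\otimes1)|S\rangle$, with $\varphi_{\mathbf k}=\sqrt Z(\kappa^2+2h_{\mathbf k})^{-1}$. The matrix $\int_{\mathbf k}\varphi_{\mathbf k}^2$ is the identity.

Our basic quantity is $w(\mathbf q)=\Delta(\mathbf q,\kappa^2)$. For $q\ll\kappa$ it equals $\epsilon_B(\mathbf q)/Z$, where $\epsilon_B$ is the kinetic energy of the dimer. This pole form does not extend to larger $q$. Appendix B shows that, for small $\kappa$,

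$$
w\ge c\,\kappa^{\nu-2}\frac{q^2}{q^2+\kappa^2}\quad\text{for all }\mathbf q,\tag{8}
$$

with a constant $c>0$. It also shows that, for any fixed $\eta>0$ and small enough $\kappa$,

$$
w\ge\frac{q+1/|a|}{8\pi}\quad\text{for }q\ge\eta .\tag{9}
$$

## IV. Three-body problem

Consider $N$ fermions with total momentum $\mathbf K$. Let $C_{ij}$ project the pair $ij$ on the singlet and integrate over its relative momentum. By antisymmetry, all amplitudes $\chi_{ij}=gC_{ij}\Psi$ are fixed by $\chi=\chi_{12}$. This is a function of the momenta and spins of the spectators $3,\dots,N$. We denote the momentum of the pair 12 by $\mathbf q$.

Writing $\Psi=\Psi_r+\mathcal G\sum_{i<j}C_{ij}^\dagger\chi_{ij}$ and expanding the square gives

$$
\begin{gathered}
\langle\Psi|H+E|\Psi\rangle=\langle\Psi_r|\mathcal G^{-1}|\Psi_r\rangle+\tbinom N2\langle\chi|A|\chi\rangle,\\
A\chi=\chi/g-C_{12}\,\mathcal G\sum_{i<j}C_{ij}^\dagger\chi_{ij}.
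\end{gathered}\tag{10}
$$

With the cutoff removed, this is the standard definition of the zero-range Hamiltonian [10,11], and $A\chi=0$ is the STM equation. From now on $E=(N-2)\kappa^2$, which is the fermion-dimer threshold for $N=3$ and the dimer-dimer threshold for $N=4$.

For $N=3$, $\chi(\mathbf p)$ is a spinor and $\mathbf q=\mathbf K-\mathbf p$. The pair 12 contributes $\Delta(\mathbf q,E+h_{\mathbf p})$ to $A$. The pairs 13 and 23 contribute equally, and their sum $X$ has the kernel $2\langle S_{12}|\mathcal G|S_{13}\rangle$. Regarded as a map from spin 2 to spin 3,

$$
2\langle S_{12}|M_1\otimes M_2\otimes M_3|S_{13}\rangle=M_3\,\sigma_yM_1^{\rm T}\sigma_y\,M_2 .
$$

Hence $A=\Delta+X$, with

$$
X(\mathbf p,\mathbf p')=\int_0^\infty d\tau\,e^{-\tau E}e^{-\tau h_{\mathbf p}}e^{-\tau h_{\mathbf p'-\mathbf q}}e^{-\tau h_{\mathbf p'}}.\tag{11}
$$

As in Ref. [9], we take a dimer at rest and a fermion with momentum $\mathbf K\in\mathcal M$ and unit spinor $u$, where $h_{\mathbf K}u=0$. The incoming amplitude is $\chi_0=(2\pi)^3\delta(\mathbf q)u$, and the scattering solution is $\chi=\chi_0-A^{-1}X\chi_0$. It obeys $\chi=\chi_0-\Delta^{-1}X\chi$, and $\Delta^{-1}$ has residue $Z$. The threshold t-matrix is therefore $U_{BF}=Z\langle\chi_0|X|\chi\rangle$.

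Equation (11) gives $X\chi_0=(\kappa^2+2h_{\mathbf p})^{-1}u$, so that

$$
U_{BF}=\frac Z{\kappa^2}-I_3,\qquad I_3=\langle f|A^{-1}|f\rangle,\qquad f(\mathbf p)=\varphi_{\mathbf p}u .\tag{12}
$$

The first term is the Born result, $I_3$ contains all the loops, and $\|f\|=1$. We keep the convention $a_{BF}=m_{BF}U_{BF}/(4\pi)$ of Ref. [9]. Here $m_{BF}=2m_B/(m_B+1)$, and $m_B$ is the geometric mean of the dimer's principal effective masses.

## V. Four-body problem

For $N=4$, $\chi(\mathbf p_3,\mathbf p_4)$ is antisymmetric in the two spectators, and $\mathbf q=\mathbf K-\mathbf p_3-\mathbf p_4$. Equation (10) gives

$$
A=\Delta(\mathbf q,E+h_3+h_4)-Y+X,\qquad X=X_3+X_4 .\tag{13}
$$

The operator $X_3$ acts on spectator 3 through Eq. (11) with $E\to E+h_4$, and similarly for $X_4$. The operator $Y$ comes from the pair 34.

To bound $Y$, label the free states of a pair, with their momenta and helicities, by $x$. Put $\gamma_x=\langle x|S\rangle$, and let $e_x$ be $\kappa^2$ plus the energy of $x$. Then

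$$
(Y\chi)_x=\gamma_x\int_{x'}\frac{\bar\gamma_{x'}\chi_{x'}}{e_x+e_{x'}},\qquad
\Delta-w=\int_{x'}\frac{|\gamma_{x'}|^2\,e_x}{e_{x'}(e_x+e_{x'})},\tag{14}
$$

where $x'$ runs over the states of total momentum $\mathbf q$. The inequality

$$
2|\gamma_x\gamma_{x'}\chi_x\chi_{x'}|\le\frac{e_x}{e_{x'}}|\gamma_{x'}\chi_x|^2+\frac{e_{x'}}{e_x}|\gamma_x\chi_{x'}|^2
$$

gives $\pm Y\le\Delta-w$, which extends a bound of Ref. [10] to SOC. Consequently

$$
w+X\le A\le w+X+2(\Delta-w).\tag{15}
$$

This also holds for $N=3$, because $\Delta$ increases with its energy argument.

Now take $\mathbf K=0$. By Eq. (14), $\Delta-Y$ acts as $w$ on $\gamma_x/e_x$ times any even function of $\mathbf q$. These states form the two-dimer channel, which is the only channel open at threshold. The pole of $(\Delta-Y)^{-1}$ is thus $1/w\simeq2Z/(2\epsilon_B)$, where $2\epsilon_B$ is the kinetic energy of the two dimers. Hence $U_{BB}=2Z\langle\chi_0|X|\chi\rangle$, with $\chi_0=(2\pi)^3\delta(\mathbf q)(1\otimes\varphi_{\mathbf p_4})|S\rangle$.

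Let $d_j=\kappa^2+2h_j$. Equations (4) and (11) give

$$
X\chi_0=\frac{\sqrt Z}{d_3+d_4}\Big(\frac1{d_4}+\frac1{d_3}\Big)|S\rangle=\frac{\sqrt Z}{d_3d_4}|S\rangle .\tag{16}
$$

Inserting $\chi=\chi_0-A^{-1}X\chi_0$, we obtain

$$
\begin{gathered}
U_{BB}=Z^2\int_{\mathbf k}{\rm Tr}\,(\kappa^2+2h_{\mathbf k})^{-3}-2I_4,\\
I_4=\langle f|A^{-1}|f\rangle,\qquad f=(\varphi_{\mathbf p_3}\otimes\varphi_{\mathbf p_4})|S\rangle .
\end{gathered}\tag{17}
$$

Again the first term is the Born result and $\|f\|=1$. The scattering length is $a_{BB}=m_BU_{BB}/(4\pi)$.

## VI. Weak-binding limit

We cannot simply expand $A^{-1}$ in $X$, because $X$ is comparable to $\Delta$ at momenta above $1/|a|$. However, a one-sided bound is enough. Appendix C proves that, for sufficiently small negative $a$,

$$
A\ge w+X\ge w/200\tag{18}
$$

for $N=3,4$, both couplings and all $\mathbf K$. Equation (10) then gives $H\ge-\kappa^2$ for three fermions and $H\ge-2\kappa^2$ for four. *Thus no trimer or tetramer lies below threshold.* Also $I_N>0$, so the Born lengths are strict upper bounds.

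To compute $I_N$, let $\theta$ project on the configurations with $q\ge\kappa$ in which each spectator is in the lower band with $\rho_j\le1/2$. Define

$$
\psi=\theta f/w,\qquad J_N=\langle f|\theta w^{-1}|f\rangle,\qquad r=(1-\theta)f-X\psi .
$$

Any positive operator $B$ satisfies

$$
\langle f|B^{-1}|f\rangle=2{\rm Re}\langle\psi|f\rangle-\langle\psi|B|\psi\rangle+\|B^{-1/2}(f-B\psi)\|^2 .
$$

We take $B=A$ for a lower bound on $I_N$, and $B=w+X$ for an upper bound. Equations (15) and (18) yield

$$
-2\langle\psi|\Delta-w|\psi\rangle\le I_N-J_N+\langle\psi|X|\psi\rangle\le200\,\langle r|w^{-1}|r\rangle .\tag{19}
$$

To estimate the error terms, introduce

$$
\bar\rho_j^2=\kappa^2+\rho_j^2,\quad y^2=\sum_j\bar\rho_j^2,\quad F=\prod_j\frac{\sqrt Z}{\bar\rho_j^2},\quad\zeta_q(y)=\Big(\frac y{q+y}\Big)^{1/\nu},
$$

where $j$ runs over the spectators. Let $L=1$ for the sphere and $L=\ln(1/\kappa)$ for the ring. We have $|f|\le F$, and $|\psi|\lesssim\kappa^{2-\nu}F$ by Eq. (8).

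The kernel of $X_j$ has norm $\lesssim(\bar\rho_j^2+\rho_{\mathbf p'}^2+\rho_{\mathbf q-\mathbf p'}^2)^{-1}$, so Eq. (A4) bounds $X\psi$. Integrating Eq. (A5) from $E=\kappa^2$ to $y^2$ bounds $\Delta-w$. The results are

$$
|X\psi|+|(\Delta-w)\psi|\lesssim L\,\zeta_q(y)\,F .\tag{20}
$$

Now regard $F^2$ as a weight. Its total mass is $O(1)$, and only $O(Z)$ lies outside the tubes $\rho_j\le1/2$. The upper-band part of $f$ also has squared norm $O(Z)$. Inside the tubes, each $\rho_j$ has density $\lesssim\kappa^{4-\nu}\rho_j^{\nu-1}/\bar\rho_j^4$, and therefore mean $O(\kappa)$. At fixed displacements from $\mathcal M$, the fraction of directions with $q\le t$ is $\lesssim t^{3-\nu}$, so $q^{-1/\nu}$ has a bounded angular average. It follows that

$$
\int F^2\zeta_q(y)\lesssim\kappa^{1/\nu},\qquad\int_{q<\kappa}F^2\frac{\kappa^2}{q^2}\lesssim\kappa^{3-\nu}.\tag{21}
$$

For the second bound we replaced one factor of $F^2$ by its maximum $Z/\kappa^4$.

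Inserting Eqs. (8), (20) and (21) into Eq. (19), and using $\zeta_q\le1$, we arrive at

$$
I_N=J_N+\begin{cases}O(\kappa^2),&\text{isotropic},\\ O(\kappa^{1/2}\ln^2\kappa),&\text{Rashba}.\end{cases}\tag{22}
$$

To this accuracy, the sum of all loops is one insertion of the full two-body t-matrix.

Write $\langle\,\cdot\,\rangle=\int|\theta f|^2(\,\cdot\,)$, for which $\langle1\rangle=1-O(\kappa^{3-\nu})$. Since $4\pi w=1/|a|-\Phi$, with $\Phi=\Phi(\mathbf q,\kappa^2)$, we have for every $M$

$$
J_N=4\pi\sum_{n=0}^{M-1}|a|^{n+1}\langle\Phi^n\rangle+|a|^M\langle\Phi^M/w\rangle .\tag{23}
$$

Finally, $\mathbf q$ is close to $\mathbf Q=\mathbf n+\mathbf n'$. Here $\mathbf n,\mathbf n'\in\mathcal M$ are the points nearest to $\mathbf K,-\mathbf p$ for $N=3$, and to $-\mathbf p_3,-\mathbf p_4$ for $N=4$. In both cases the lower-band projection gives the angular weight $1-\mathbf n\cdot\mathbf n'$.

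We call a configuration *regular* if $Q\ge\kappa^{1/16}$ and $|\mathbf q-\mathbf Q|\le\kappa^{1/2}$. The other configurations have weight $O(\kappa^{1/16})$. By Hölder's inequality, they contribute at most a positive power of $\kappa$ to the average of any function with a bounded $3/2$ moment.

## VII. Isotropic spin-orbit coupling

Here Eq. (6) can be integrated. Let $\mathbf k'=\mathbf k-\mathbf q$, and for helicities $s,s'$ put $t+v=sk$ and $t-v=s'k'$. The two energies add up to $(t+1)^2+v^2$. The triangle inequality requires exactly one of $|t|,|v|$ to be below $q/2$. Using $d^3k=2\pi kk'\,dk\,dk'/q$, we find

$$
\frac14\sum_{ss'}\int_{\mathbf k}(1+ss'\,\hat{\mathbf k}\cdot\hat{\mathbf k}')\;\to\;\int\frac{dt\,dv}{4\pi^2q}\Big(t^2-\frac{q^2}4\Big)\big(1_{|v|<q/2}-1_{|t|<q/2}\big).
$$

Integrating over the unrestricted variable and then over $\tau$ gives

$$
\Phi(q,E)=\frac1q\int_{-q/2}^{q/2}dv\left[\frac{1-q^2/4-E-v^2}{\sqrt{E+v^2}}+\frac{q^2/4-v^2}{\sqrt{E+(1+v)^2}}\right].\tag{24}
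$$

As a check, the small-$q$ expansion reproduces Eq. (7) and the known effective mass [6],

$$
\frac2{m_B}=\frac73-\frac2{1+\kappa^2}-\frac{4\kappa^3}{3(1+\kappa^2)^{3/2}} .
$$

On the range $\kappa\le q\le3$ selected by $\theta$, we use ${\rm arcsinh}(q/2\kappa)=\ln(q/\kappa)+O(1)$ to get

$$
\Phi=\frac{(4-q^2)_+}{2q}\ln\frac1\kappa+O\Big(\frac{1+|\ln q|}q+(q-2)_+\ln\frac1\kappa\Big),\tag{25}
$$

where $(x)_+=\max(x,0)$. The error has average $O(1)$, since $\langle(q-2)_+\rangle\lesssim\kappa$. In the coefficient of the logarithm, replacing $q$ by $Q$ costs $O(\kappa^{3/8})$ on regular configurations. The density of $Q$ is $Q(4-Q^2)/4$ on $[0,2]$, and thus

$$
\langle\Phi\rangle=\ln\frac1\kappa\int_0^2\frac{(4-Q^2)^2}8\,dQ+O(1)=\frac{32}{15}\ln\frac1\kappa+O(1).
$$

Also $\langle\Phi^2\rangle\lesssim\ln^3(1/\kappa)$, so the remainder in Eq. (23) with $M=2$ is $O(\kappa^3|\ln\kappa|^3)$. Since $\kappa=|a|+O(a^3)$, we conclude that

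$$
I_N=4\pi|a|\Big[1+\frac{32}{15}|a|\ln\frac1{|a|}+O(a)\Big],\qquad N=3,4 .\tag{26}
$$

Up to relative corrections $O(a^2)$, the Born terms in Eqs. (12) and (17) are $8\pi|a|$ and $12\pi|a|$, and the masses are $m_B=6$ and $m_{BF}=12/7$. This proves Eq. (1).

The leading correction has a simple meaning. A dimer holds on average one fermion of each spin. The Hartree energy $4\pi a\,n_\uparrow n_\downarrow$ therefore adds $4\pi a$ to $U_{BF}$ and $8\pi a$ to $U_{BB}$. Such terms are familiar for paired Bose gases with SOC [13]. For zero-range fermions they are absent at the Born level, because the bare coupling vanishes, yet here they are of the same order as the Pauli repulsion.

## VIII. Anisotropic (Rashba) spin-orbit coupling

Now $\kappa\simeq2e^{-1-1/|a|}$, so every positive power of $\kappa$ is smaller than all powers of $|a|$. Equations (A2) and (B1) give $|\Phi(\mathbf q,E)|\lesssim\ln(2+1/q)$ for $q\le3$ and $0\le E\le1$. All moments of $\Phi$ are thus bounded. Since $w\gtrsim1$ for $q\ge\kappa$, the remainder in Eq. (23) is $O(a^M)$.

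By Eq. (A5), the derivatives of $\Phi$ with respect to $E$ and $\mathbf q$ are $\lesssim q^{-1/2}E^{-3/4}$. For a regular configuration, we raise $E$ from $\kappa^2$ to $\kappa^{1/2}$, move $\mathbf q$ to $\mathbf Q$, and lower $E$ to zero. This gives

$$
|\Phi(\mathbf q,\kappa^2)-\Phi(\mathbf Q,0)|\lesssim Q^{-1/2}\kappa^{1/8}\le\kappa^{3/32}.
$$

The density of $Q$ is now $\sqrt{4-Q^2}/\pi$. Up to exponentially small terms, $\langle\Phi^n\rangle$ therefore equals

$$
c_n=\frac1\pi\int_0^2dQ\,\sqrt{4-Q^2}\;\Phi(Q\hat{\mathbf x},0)^n .\tag{27}
$$

These are pure numbers fixed by Eq. (6). Both Born terms are $8\pi+O(\kappa^2)$, and Eq. (2) follows from Eqs. (12), (17), (22) and (23). With the Born values of Ref. [9], the first terms are

$$
a_{BF}\approx\frac{3.04}{m\alpha}\Big[1+\frac{a}{2}+O(a^2)\Big],\qquad
a_{BB}\approx\frac{6.35}{m\alpha}\big[1+a+O(a^2)\big].
$$

The Born limit is approached linearly in $a$, although $Z\propto e^{-2/|a|}$. The corrections cancel to all orders in the combination $2U_{BF}-U_{BB}$, which equals $8\pi/(m^2\alpha)$.

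## IX. Conclusion

We determined the fermion-dimer and dimer-dimer scattering lengths of the zero-range model in the weak-binding limit, with error bounds that cover all loops. For isotropic SOC, the Born approximation overestimates them by factors of two and three. For Rashba SOC it gives the correct limits, and we found the complete series of power corrections. If the usual dilute Bose gas description of the dimers is assumed, the isotropic result lowers their sound velocity by a factor $\sqrt3$ from its Born-level value.

We also excluded states below the absolute thresholds $-\kappa^2$ and $-2\kappa^2$ at every total momentum. This does not exclude bound states of higher energy at momenta where the continuum starts higher. Our bounds are asymptotic, and we have not determined how small $|a|$ must be. Equations (12) and (17) hold at every coupling, and are a starting point for a numerical solution near unitarity.

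## Appendix A: Phase-space integrals

For $r\le r'$ and $r\lesssim1$,

$$
{\rm vol}\{\mathbf k:\rho_{\mathbf k}\le r,\ \rho_{\mathbf q-\mathbf k}\le r'\}\lesssim r^\nu\zeta_q(r').\tag{A1}
$$

If $r'\ge q/4$, this follows from the volume of one tube. Otherwise the set is empty unless $q\le4$. For the sphere, $d^3k=2\pi kk'\,dk\,dk'/q$ then gives $O(rr'/q)$.

For the ring, the point $\mathbf n\in\mathcal M$ nearest to $\mathbf k$ has $\rho_{\mathbf q-\mathbf n}\le2r'$. Hence $|q_z|<q/2$ and $|q_\perp^2-2q_\perp\cos\phi|\lesssim r'$, where $\phi$ is the angle between $\mathbf n$ and $\mathbf q_\perp$. Thus $\cos\phi$ lies in an interval of length $O(r'/q)$, and $\phi$ lies in a set of measure $O(\sqrt{r'/q})$. This proves Eq. (A1).

Let $\mathcal E=\rho_{\mathbf k}^2+\rho_{\mathbf q-\mathbf k}^2$, and let a prime restrict $\mathbf k$ to a fixed ball. Then

$$
\int_{\mathbf k}'\frac1{\kappa^2+\mathcal E}\lesssim\ell_1(q)=\begin{cases}1+\dfrac{\ln(2+q/\kappa)}{q+\kappa},&\nu=1,\\[2mm] \ln(2+1/q),&\nu=2,\end{cases}\tag{A2}
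$$

$$
\int_{\mathbf k}'\frac{|\mathbf P-\mathbf k|^{-1/4}}{\kappa^2+\mathcal E}\lesssim\ell_2(q)=\begin{cases}1+[\kappa(q+\kappa)]^{-1/2},&\nu=1,\\ \ln(2+1/q),&\nu=2,\end{cases}\tag{A3}
$$

$$
\int_{\mathbf k}'\frac1{(\kappa^2+\rho_{\mathbf k}^2)(y^2+\mathcal E)}\lesssim L\,\kappa^{\nu-2}\,\frac{\zeta_q(y)}{y^2}\qquad(y\ge\kappa).\tag{A4}
$$

To see this, divide the domain into dyadic shells and apply Eq. (A1), with $r=2^n\kappa\lesssim1$. Apart from a bounded contribution of $\mathcal E\gtrsim1$ to the first two, the integrals are bounded by

$$
\sum_rr^{\nu-2}\zeta_q(r),\qquad\sum_rr^{\nu-2}\zeta_q(r)^{1/2},\qquad\sum_rr^{\nu-2}\sum_{r'=2^{n'}y}\frac{\zeta_q(r')}{r'^2},
$$

respectively, where $n,n'\ge0$. For the second sum we used the Cauchy–Schwarz inequality and $\int_{\rho_{\mathbf k}\le r}|\mathbf P-\mathbf k|^{-1/2}\lesssim r^\nu$, which is uniform in $\mathbf P$.

For $q\le3$ and $E\le1$, we differentiate Eq. (5) at fixed relative momentum. The same shell decomposition gives

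$$
|\partial_E\Delta|+|\nabla_{\mathbf q}\Delta|\lesssim\int_{\mathbf k}\frac1{(E+\mathcal E)^2}\lesssim E^{\nu/2-2}\,\zeta_q(\sqrt E).\tag{A5}
$$

## Appendix B: Bounds on the dimer propagator

Write $\mathcal G^{-1}=\mathcal G_0^{-1}+V$, where $V=\sum_i\mathbf b_i\cdot\boldsymbol\sigma_i$ and $\mathcal G_0$ is spin independent. Then $\mathcal G=\mathcal G_0-\mathcal G_0^2V+\mathcal G_0^2V\mathcal GV$. For a pair with relative momentum $\mathbf p$, we have $\langle S|V|S\rangle=0$ and $\|V|S\rangle\|\le2p$. Therefore

$$
0\le\Phi(\mathbf q,\kappa^2)+\sqrt{1+\kappa^2+q^2/4}\le4\pi\int_{\mathbf p}\frac{4p^2\|\mathcal G\|}{(1+p^2)^2}\lesssim\ell_1(q).\tag{B1}
$$

The last step uses Eq. (A2) inside a large fixed ball, and $\|\mathcal G\|\lesssim1/(1+p^2)$ outside it.

Thus $4\pi w\ge1/|a|+q/2-C\ell_1(q)$. Since $|a|\ell_1(\eta)\to0$, this proves Eq. (9). It also proves Eq. (8) for the ring when $q\ge\eta$, and for the sphere when $q$ exceeds a large fixed multiple of $\kappa$.

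For the remaining small momenta, Eq. (6) gives

$$
w=\frac14\int_0^\infty d\tau\,e^{-\tau\kappa^2}\int_{\mathbf k}{\rm Tr}\big(e^{-\tau h_{\mathbf k}}-e^{-\tau h_{\mathbf k-\mathbf q}}\big)^2\ge\frac14\int_{\mathbf k}\frac{(z-z')^2}{zz'(z+z')},
$$

where $z=\kappa^2+\rho_{\mathbf k}^2$ and $z'=\kappa^2+\rho_{\mathbf k-\mathbf q}^2$. Here we bounded the trace below by the squared difference of the two largest eigenvalues.

Keep only the shell $r\le\rho_{\mathbf k}\le2r$, where $r=C_1(q+\kappa)\le1/8$ and $C_1$ is a large constant. On this shell $z,z'\lesssim r^2$ and $z-z'=2\rho_{\mathbf k}\,\mathbf q\cdot\nabla\rho_{\mathbf k}+O(q^2)$. The shell average of $(\mathbf q\cdot\nabla\rho_{\mathbf k})^2$ is $\gtrsim q^2$. Hence $w\gtrsim q^2(q+\kappa)^{\nu-4}$, which completes the proof of Eq. (8).

## Appendix C: Bound on the exchange operator

We split $X_j=X_j^0+X_j'$, where $X_j^0$ is built from $\mathcal G_0$. We fix the momentum of the other spectator, if there is one, and let $\mathbf P$ be the total momentum of the three active particles. The pair momenta are $\mathbf q=\mathbf P-\mathbf p$ and $\mathbf q'=\mathbf P-\mathbf p'$.

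We use the Schur test: for a Hermitian kernel $T$ and a positive weight $\omega$, the operators $\pm T$ are bounded above by the function $\omega(\mathbf p)\int_{\mathbf p'}\|T(\mathbf p,\mathbf p')\|/\omega(\mathbf p')$.

*The SOC part.* The difference $\mathcal G-\mathcal G_0=-\mathcal GV\mathcal G_0$ decays as the inverse cube of the largest particle momentum. For a fixed radius $R$, we thus have

$$
\|X_j'(\mathbf p,\mathbf p')\|\lesssim\frac1{(1+q')^3}+\frac{1_{p'\le R}}{\kappa^2+\rho_{\mathbf p'}^2+\rho_{\mathbf q-\mathbf p'}^2}.
$$

Choose $\omega=q^{9/4}/(q^2+\kappa^2)$. The region $q'<\kappa$ contributes $O(\kappa^{3/4})$ to the Schur integral, since the kernel is $\lesssim\kappa^{-2}$. Elsewhere $1/\omega\le2q'^{-1/4}$, and Eq. (A3) applies. Hence $\pm X_j'\lesssim\omega\ell_2$.

For the sphere, Eq. (8) for $q\le1$ and Eq. (9) for $q\ge1$ give $\omega\ell_2/w\lesssim\kappa^{1/4}$. For the ring, this ratio is $\lesssim\eta^{1/4}\ln(1/\eta)$ for $q\le\eta$ with $\eta$ small, and at most $C_\eta|a|^{3/4}$ for $q\ge\eta$. Taking first $\eta$ and then $|a|$ small, we obtain in both cases

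$$
\pm X_j'\le o(1)\,w .\tag{C1}
$$

*The part without SOC.* Put $\mathbf p=\mathbf P/3+\mathbf s$, so that $q=|\mathbf s-\mathbf d|$ with $\mathbf d=2\mathbf P/3$. The kernel of $X_j^0$ is

$$
\frac1{\Sigma+\mathbf s\cdot\mathbf s'}=\int_0^\infty d\tau\,e^{-\tau\Sigma}\big[\cosh(\tau\,\mathbf s\cdot\mathbf s')-\sinh(\tau\,\mathbf s\cdot\mathbf s')\big],
$$

where $\Sigma=s^2+s'^2+\beta^2$, and $\beta\ge1$ is independent of $\mathbf s,\mathbf s'$. The cosh and sinh terms are both positive operators, as their power series show. Following Ref. [10], we drop the first and obtain $X_j^0\ge-\mathcal N$, where

$$
\mathcal N(\mathbf s,\mathbf s')=\frac{\mathbf s\cdot\mathbf s'}{\Sigma^2-(\mathbf s\cdot\mathbf s')^2}.
$$

We need a bound that is uniform in $\mathbf d$. The Schur test with $\omega=s^2$ gives

$$
\mathcal N\le\frac{s^3}{2\pi^2}\int_0^1\frac{t\,dt}{1-t^2/4}\int_0^\infty\frac{s'\,ds'}{(s^2+s'^2)^2}=\frac{\ln(4/3)}{2\pi^2}\,s .\tag{C2}
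$$

Equations (8) and (9), with $\eta=4\pi c$, imply

$$
\frac1w\le\frac{8\pi}s+8\pi\Big(\frac1q-\frac1s\Big)_++\frac{2\kappa^2}{cq^2}\,1_{q<\kappa}.
$$

We insert this in $\|w^{-1/2}\mathcal Nw^{-1/2}\|=\|\mathcal N^{1/2}w^{-1}\mathcal N^{1/2}\|$. The first term is bounded by Eq. (C2). The other two are bounded by their traces, using $\mathcal N(\mathbf s,\mathbf s)\le\min[1/(3s^2),1]$. The last trace is $O(\kappa^3)$.

The middle term vanishes for $d=0$. For $d>0$, the angular average of $(1/q-1/s)_+$ is $(s-|s-d|)_+^2/(4s^2d)$, and its integral over $s>0$ is $1-\ln2$. Therefore $X_j^0\ge-[\Lambda+O(\kappa^3)]\,w$, with

$$
\Lambda=\frac4\pi\ln\frac43+\frac4{3\pi}(1-\ln2)<0.497 .\tag{C3}
$$

There are at most two spectators. Equations (C1) and (C3) thus give $w+X\ge[0.006-o(1)]\,w$, uniformly in $\mathbf K$, which proves Eq. (18).
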